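\documentclass[11pt,a4paper,oneside]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\title{Nodal solutions of a generalized Moore--Nehari problem
through a scaling homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, elementary proof of a theorem of L\'opez-G\'omez,
Mu\~noz-Hern\'andez and Zanolin: if $a(t)$ consists of positive humps separated
by intervals where it vanishes, then the Dirichlet problem in $[0,L]$ for
$$
  -u''=\lambda u+a(t)|u|^{p-1}u,\qquad p>0,\quad p\neq 1,
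$$
has a solution with $n-1$ nodes exactly when $\lambda<(n\pi/L)^2$. A single
family of Cauchy problems joins an autonomous equation to a linear one, and the
intermediate value theorem, applied to the position of the $n$-th zero, provides
the solution. The superlinear and sublinear cases, and all signs of $\lambda$,
are treated together, without degree theory or a priori bounds.

\medskip
\noindent{\it 2020 Mathematics Subject Classification:} 34B15, 34B08, 34C10.

\medskip
\noindent{\it Keywords and Phrases.} Moore--Nehari equation, degenerate weights,
nodal solutions, shooting method, scaling.
\end{abstract}

\section{Introduction}

In this paper we study the existence of solutions with a prescribed number of
zeros for the boundary value problem
\begin{equation}
\label{i.1}
\left\{\begin{array}{l}
-u''=\lambda u+a(t)|u|^{p-1}u\quad\hbox{in}\;\;[0,L],\\
u(0)=u(L)=0,
\end{array}\right.
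\end{equation}
where:
\begin{itemize}
\item $\lambda\in\R$, and $p>0$ with $p\neq 1$;
\item $a:[0,L]\to[0,\infty)$ is bounded and has at most finitely many
discontinuities;
\item $a$ is continuous at $0$, and $a(0)>0$.
\end{itemize}
Solutions are $C^1$ functions, with absolutely continuous derivative, that
satisfy the equation almost everywhere. A \emph{node} is a zero in $(0,L)$, and
a zero $\tau$ of $u$ is \emph{simple} if $u'(\tau)\neq0$. The weights we have in
mind are those for which there is a partition
\begin{equation}
\label{i.2}
0=t_0<s_0<t_1<s_1<\dots<t_m<s_m=L
\end{equation}
such that $a$ is continuous and positive on each $[t_i,s_i]$ and vanishes on
each $(s_i,t_{i+1})$. All of them satisfy our assumptions.

The model case, with $\lambda=0$ and two constant humps, is due to Moore and
Nehari \cite{MN}, who found that it can have three positive solutions. Its nodal
solutions were studied by Gritsans and Sadyrbaev \cite{GS} for $p>1$, and by
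Kajikiya \cite{Ka} for $p<1$. For arbitrary $\lambda$ and the weights described
by \eqref{i.2}, the existence question was settled by L\'opez-G\'omez,
Mu\~noz-Hern\'andez and Zanolin \cite[Th.~1.1]{LMZ}. Our purpose is to give a
simpler proof of their theorem, which we state under the somewhat weaker
assumptions above. We set $\sigma_n:=(n\pi/L)^2$.

\begin{theorem}
\label{th1.1}
Let $n\geq1$ be an integer. The problem \eqref{i.1} admits a solution with
exactly $n-1$ nodes if, and only if, $\lambda<\sigma_n$. When this holds, there
are at least two such solutions, $u$ and $-u$, where $u'(0)>0$ and all the zeros
of $u$ are simple. In particular:
\begin{itemize}
\item if $\lambda<\sigma_1$, there are at least two solutions with $\kappa-1$
nodes for each integer $\kappa\geq1$;
\item if $\sigma_n\leq\lambda<\sigma_{n+1}$, there are at least two solutions
with $\kappa$ nodes for each integer $\kappa\geq n$.
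\end{itemize}
\end{theorem}

The proof in \cite{LMZ} belongs to global bifurcation theory. It computes a
Leray--Schauder degree, invokes the theorems of Rabinowitz on bifurcation from
zero \cite{Ra71} if $p>1$, and from infinity \cite{Ra73} if $p<1$, and controls
the resulting components through a priori bounds, obtained by the blow-up
technique of Amann and L\'opez-G\'omez \cite{ALG}. Later work on related
degenerate problems also combines bifurcation with a priori bounds (see
Cubillos et al.\ \cite{CLT} and Mu\~noz-Hern\'andez et al.\ \cite{MST}).

A second, older, approach is the shooting method, used for instance by Hartman
\cite{Ha} for superlinear equations, and by Naito and Tanaka \cite{NT} for
$u''+a(t)f(u)=0$ with $a$ positive and of class $C^1$. It usually requires a
global theory of the Cauchy problem, followed by separate oscillation estimates
for small and for large initial slopes, whose roles depend on whether $p>1$ or
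$p<1$. For merely continuous weights the first step is already problematic:
solutions may cease to exist in finite time (Coffman and Ullrich \cite{CU}), and
the uniqueness of the zero solution is a delicate matter when $p<1$ (Heidel
\cite{He}).

Our proof is a shooting argument that dispenses with these steps. Instead of
varying the initial slope, we consider, for $\e\in[0,1]$, the Cauchy problem
\begin{equation}
\label{i.3}
\left\{\begin{array}{l}
-w''=\lambda\e^2w+(1-\e)\,a(\e t)|w|^{p-1}w,\qquad t\geq0,\\
w(0)=0,\quad w'(0)=1,
\end{array}\right.
\end{equation}
where $a$ is extended by zero to $(L,\infty)$. For $0<\e<1$ this is a rescaling
of the equation in \eqref{i.1}, so that it suffices to make the $n$-th positive
zero of $w$ equal to $L/\e$. At $\e=0$ the equation is autonomous and
oscillatory, and that zero comes too early. At $\e=1$ the equation is linear,
and the zero comes too late precisely when $\lambda<\sigma_n$. All that remains
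is to check that the zero moves continuously.

The ingredients are classical. Rescaling towards an oscillatory limit equation,
in order to produce zeros, is a device of McLeod, Troy and Weissler \cite{MTW},
and it also underlies the blow-up argument in \cite{LMZ}. The link between
non-oscillation and the good behavior of the Cauchy problem, which is behind
Lemma \ref{le3.1}, can be found in \cite{He}. The use of an integrable Lipschitz
coefficient at a simple zero, as in Lemma \ref{le3.2}, is also known; see Chen
and Wang \cite{CW} for a recent instance. What we contribute is the family
\eqref{i.3}, in which both limiting regimes are ordinary values of a parameter
ranging over a compact interval, and the short proof that results from it.

The paper is organized as follows. Section 2 shows that $\lambda<\sigma_n$ is
necessary. Section 3 analyzes \eqref{i.3} and completes the proof of Theorem
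\ref{th1.1}. These two sections use only calculus, the Peano--Carath\'eodory
existence theorem and Gronwall's inequality. Section 4, which is not needed for
Theorem \ref{th1.1}, shows that the same family also yields a global branch of
solutions. The quasilinear problems of \cite[Sects.~3--6]{LMZ} are not
considered here.

\section{The necessary condition}

The next result is a form of Sturm's comparison theorem.

\begin{lemma}
\label{le2.1}
If $\lambda\geq\sigma_n$, every solution of \eqref{i.1} has at least $n$ nodes.
\end{lemma}

\begin{proof}
Set $\ell:=L/n$, and let $\tau=j\ell$ with $j\in\{0,\dots,n-1\}$. Suppose that a
solution $u$ does not vanish in $(\tau,\tau+\ell)$; by oddness, we can assume
that it is positive there. Multiplying the equation by
$\varphi(t):=\sin(\pi(t-\tau)/\ell)$ and integrating by parts twice gives
$$
\int_\tau^{\tau+\ell}\big[(\lambda-\sigma_n)u+a\,u^p\big]\varphi\,dt
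+\frac{\pi}{\ell}\big[u(\tau)+u(\tau+\ell)\big]=0.
$$
All terms are non-negative. Hence, $u(\tau)=0$ and $a=0$ almost everywhere in
$(\tau,\tau+\ell)$. The latter is impossible for $j=0$, because $a>0$ near $0$.
Therefore, $u$ has a zero in $(0,\ell)$, and a further one in each of the
intervals $[j\ell,(j+1)\ell)$, $1\leq j\leq n-1$.
\end{proof}

\section{A homotopy between an autonomous and a linear equation}

Throughout this section, $\lambda\in\R$ and $n\geq1$ are fixed, and we write
$$
g(x):=|x|^{p-1}x\quad(g(0)=0),\qquad
f_\e(t,x):=\lambda\e^2x+(1-\e)\,a(\e t)\,g(x).
$$
The function $f_\e$ is measurable in $t$, continuous in $x$, and bounded for
bounded $x$. By the Peano--Carath\'eodory theorem \cite[Ch.~2]{CL}, for every
$\e\in[0,1]$ the problem \eqref{i.3} has a non-continuable solution $w_\e$,
defined on some interval $[0,\omega_\e)$, and $|w_\e|+|w_\e'|$ is unbounded if
$\omega_\e<\infty$. We fix one such solution for each $\e$; its uniqueness will
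not be needed.

\subsection{Continuity of the $n$-th zero}

The first lemma allows us to follow $w_\e$ from one zero to the next.

\begin{lemma}
\label{le3.1}
Let $\tau$ be a simple zero of $w_\e$. Then, either $w_\e$ has a first zero in
$(\tau,\omega_\e)$, which is simple, or $\omega_\e=\infty$ and $w_\e$ does not
vanish in $(\tau,\infty)$.
\end{lemma}

\begin{proof}
Write $w=w_\e$. As the equation is odd, we can assume that $w'(\tau)>0$. Let
$(\tau,b)$ be the largest interval with left end $\tau$ on which $w$ is defined
and positive. If $b=\infty$, we are done. Suppose $b<\infty$, and set
$$
k:=\sqrt{|\lambda|},\qquad y(t):=e^{-kt}\big(w'(t)+kw(t)\big).
$$
Since $a\geq0$, in $(\tau,b)$ we have
$$
y'=e^{-kt}(w''-k^2w)\leq0,\qquad (e^{kt}w)'=e^{2kt}y.
$$
Thus, $y\leq y(\tau)$, and so $w$ is bounded in $(\tau,b)$. By the equation,
$w''$, and hence $w'$, are bounded too. Therefore, $b<\omega_\e$ and $w(b)=0$.
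Finally, as $e^{kt}w$ is positive in $(\tau,b)$ and vanishes at $b$, the
non-increasing function $y$ is negative somewhere in $(\tau,b)$. Consequently,
$w'(b)=e^{kb}y(b)<0$.
\end{proof}

Applying Lemma \ref{le3.1} at most $n$ times, starting at $\tau=0$, we can define
$$
z(\e):=\left\{\begin{array}{ll}
\hbox{the $n$-th positive zero of $w_\e$}, & \hbox{if there is one},\\
\infty, & \hbox{if $w_\e$ has fewer than $n$ positive zeros}.
\end{array}\right.
$$
We call $T>0$ \emph{admissible} for $\e$ if $T<\omega_\e$ and all the zeros of
$w_\e$ in $[0,T]$ are simple, and hence finite in number. By Lemma \ref{le3.1},
every $T<z(\e)$ is admissible. If $z(\e)<\infty$, so is every $T$ sufficiently
close to $z(\e)$.

\begin{lemma}
\label{le3.2}
Let $T$ be admissible for $\e$. Then, $\omega_\delta>T$ for all $\delta\in[0,1]$
close to $\e$, and $w_\delta\to w_\e$ in $C^1[0,T]$ as $\delta\to\e$.
\end{lemma}

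\begin{proof}
For $x\neq0$ and $|\xi-x|\leq1$, we have
\begin{equation}
\label{iii.1}
|g(\xi)-g(x)|\leq K(x)\,|\xi-x|,\qquad
K(x):=\left\{\begin{array}{ll}
p(1+|x|)^{p-1} & \hbox{if}\;\;p>1,\\
2|x|^{p-1} & \hbox{if}\;\;p<1.
\end{array}\right.
\end{equation}
For $p>1$, this is the mean value theorem. For $p<1$, by homogeneity and
oddness, it reduces to $|g(\xi)-1|\leq2|\xi-1|$ for all $\xi\in\R$. This holds
because $g(\xi)$ lies between $\xi$ and $1$ if $\xi\geq0$, while
$1+|\xi|^p\leq2+|\xi|$ if $\xi<0$.

Write $w=w_\e$. Since its zeros in $[0,T]$ are simple and $p-1>-1$, the function
$$
q(t):=1+|\lambda|+\|a\|_\infty K(w(t))
$$
is integrable in $(0,T)$. Moreover, as $\delta\to\e$, we have
$a(\delta t)\to a(\e t)$ for all but finitely many $t$; for $\e=0$ this is the
continuity of $a$ at $0$. So, by dominated convergence,
$$
\eta(\delta):=\int_0^T\big|f_\delta(t,w(t))-f_\e(t,w(t))\big|\,dt\to0
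\qquad\hbox{as}\;\;\delta\to\e.
$$
Set $D:=|w_\delta-w|+|w_\delta'-w'|$, so that $D(0)=0$. We subtract the two
equations and estimate $f_\delta(t,w_\delta)-f_\delta(t,w)$ by means of
\eqref{iii.1}. As long as $t\leq T$, $t<\omega_\delta$ and $D\leq1$ in $[0,t]$,
this gives $D(t)\leq\eta(\delta)+\int_0^tqD$, and, by Gronwall's inequality,
\begin{equation}
\label{iii.2}
D(t)\leq\eta(\delta)\exp\Big(\int_0^Tq\Big).
\end{equation}
For $\delta$ close to $\e$ the right hand side is less than $1$, and so $D$
cannot reach the value $1$ in $[0,T]\cap[0,\omega_\delta)$. Hence,
$\omega_\delta>T$ and \eqref{iii.2} holds in the whole of $[0,T]$.
\end{proof}

\begin{proposition}
\label{pr3.1}
The map $z:[0,1]\to(0,\infty]$ is continuous.
\end{proposition}

\begin{proof}
Let $T$ be admissible for $\e$, with $w_\e(T)\neq0$. Surround the zeros of
$w_\e$ in $[0,T]$ by disjoint closed intervals on which $w_\e'\neq0$. By Lemma
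\ref{le3.2}, for $\delta$ close to $\e$, the function $w_\delta$ has exactly one
zero in each of them ($t=0$ in the first one), and none in the rest of $[0,T]$.
Thus, $z(\delta)$ and $z(\e)$ lie strictly on the same side of $T$. This ends
the proof, because $T$ can be taken arbitrarily close to $z(\e)$, on either
side, if $z(\e)<\infty$, and arbitrarily large otherwise.
\end{proof}

\subsection{Proof of Theorem \ref{th1.1}}

The necessity of $\lambda<\sigma_n$ is Lemma \ref{le2.1}. To prove the
sufficiency, consider the function
$$
F(\e):=\frac{1}{z(\e)}-\frac{\e}{L},\qquad\e\in[0,1],
$$
where $1/\infty=0$. It is continuous by Proposition \ref{pr3.1}.

At $\e=0$ the equation is $-w''=a(0)g(w)$, and we claim that $z(0)<\infty$.
Otherwise, by Lemma \ref{le3.1}, $w_0$ would have a constant sign, say positive,
on some half-line $[r,\infty)$. Being concave and positive there, it would be
non-decreasing. Then, $w_0''\leq-a(0)w_0(r)^p<0$ in $[r,\infty)$, which is
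incompatible with its positivity. Hence, $F(0)>0$.

At $\e=1$ the equation is $-w''=\lambda w$. So, $z(1)=n\pi/\sqrt\lambda$ if
$\lambda>0$, and $z(1)=\infty$ if $\lambda\leq0$. Hence, $\lambda<\sigma_n$
gives $z(1)>L$, that is, $F(1)<0$.

By the intermediate value theorem, $z(\e)=L/\e$ for some $\e\in(0,1)$. Define
\begin{equation}
\label{iii.3}
u(t):=c\,w_\e(t/\e),\quad t\in[0,L],\qquad\hbox{where}\quad
c:=\Big(\frac{1-\e}{\e^2}\Big)^{\frac{1}{p-1}}.
\end{equation}
Then,
$$
-u''=\lambda u+\frac{1-\e}{\e^2}\,c^{1-p}a(t)g(u)=\lambda u+a(t)g(u).
$$
Moreover, $u(0)=0$, $u'(0)=c/\e>0$, all the zeros of $u$ are simple, and the
$n$-th positive one is $L$. Therefore, $u$ and $-u$ solve \eqref{i.1} and have
exactly $n-1$ nodes. The last two assertions of the theorem follow because
$\sigma_n$ increases with $n$. \qed

\begin{remark}
The slope $c/\e=\big((1-\e)/\e^{p+1}\big)^{1/(p-1)}$ runs monotonically over
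$(0,\infty)$ as $\e$ runs over $(0,1)$. Thus, \eqref{i.3} is the usual shooting
family, completed with its two limits. The sign of $p-1$ only decides which of
them corresponds to small slopes.
\end{remark}

\section{The global branches}

The bifurcation approach of \cite{LMZ} also provides connected sets of
solutions. Such sets can be obtained from $F$ by letting $\lambda$ vary. We will
use the following fact from plane topology (see Newman \cite[Ch.~V, \S14]{Ne}):
\emph{if a closed subset of $\R^2$ separates two points, then so does one of its
components.}

\begin{theorem}
\label{th4.1}
For every $n\geq1$ there is a connected set
$\mathfrak C_n^+\subset\R\times C^1[0,L]$ of solutions $(\lambda,u)$ of
\eqref{i.1}, with $n-1$ nodes and $u'(0)>0$, whose projection on the
$\lambda$-axis is $(-\infty,\sigma_n)$. As $\lambda\uparrow\sigma_n$ along
$\mathfrak C_n^+$, one has $\|u\|_\infty\to0$ if $p>1$, and
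$\|u\|_\infty\to\infty$ if $p<1$.
\end{theorem}

\begin{proof}
Write $w_{\lambda,\e}$ and $F(\lambda,\e)$ to display the dependence on
$\lambda$. The proof of Lemma \ref{le3.2} applies as well when
$(\lambda',\delta)\to(\lambda,\e)$: it suffices to replace $|\lambda|$ by
$|\lambda|+1$ in $q$, and $\eta$ still tends to zero. So, the proof of
Proposition \ref{pr3.1} shows that $F$ is continuous in $\R\times[0,1]$. Extend
it by $F(\lambda,0)$ for $\e<0$, and by $F(\lambda,1)$ for $\e>1$, and let $Z$ be
its zero set in the half-plane $H:=(-\infty,\sigma_n)\times\R$.

Since $F(\lambda,0)>0>F(\lambda,1)$ for all $\lambda<\sigma_n$, the set $Z$ lies
in the strip $0<\e<1$ and separates $(0,0)$ from $(0,1)$ in $H$. As $Z$ is
closed in $H$, which is homeomorphic to $\R^2$, some component $\Gamma$ of $Z$
separates these points. For every $\lambda<\sigma_n$, the polygonal path with
vertices $(0,0)$, $(\lambda,0)$, $(\lambda,1)$, $(0,1)$ must meet $\Gamma$, and
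it can only do so on its vertical side. Thus, $\Gamma$ projects onto
$(-\infty,\sigma_n)$. Formula \eqref{iii.3} assigns to each $(\lambda,\e)\in Z$
a solution $(\lambda,u)$ of the required type. This map is continuous into
$\R\times C^1[0,L]$, by Lemma \ref{le3.2} with an admissible $T>L/\e$. We take
as $\mathfrak C_n^+$ the image of $\Gamma$.

Finally, let $(\lambda_j,\e_j)\in\Gamma$ with $\lambda_j\to\sigma_n$. Any
cluster point $\e$ of $(\e_j)$ satisfies $F(\sigma_n,\e)=0$. The value $\e=0$ is
excluded because $F(\sigma_n,0)>0$, and $0<\e<1$ is excluded by \eqref{iii.3}
and Lemma \ref{le2.1}. Hence, $\e_j\to1$, and $w_{\lambda_j,\e_j}$ converges to
$\sin(\sqrt{\sigma_n}\,t)/\sqrt{\sigma_n}$ uniformly in $[0,2L]$. The conclusion
follows because the factor $c$ of \eqref{iii.3} tends to $0$ if $p>1$, and to
$\infty$ if $p<1$.
\end{proof}

\end{document}
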